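\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}

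\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Murphy's Law for Base Points of Theta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{enumerate}
\item[\S 1.] The base scheme
\item[\S 2.] Transforms of ideal sheaves
\item[\S 3.] Stable base points
\item[\S 4.] Proof of Theorem 2
\item[\S 5.] Proof of Theorem 1
\end{enumerate}

Let $C$ be a smooth complex projective curve of genus $g\ge 2$, and let $SU(r,\Lambda)$ be the moduli space of semistable bundles of rank $r$ and determinant $\Lambda$ on $C$. Its Picard group has an ample generator $\theta$ \cite{DN}. The sections of $\theta$ may have common zeros, and we call the subscheme they define the {\it base scheme} $\Bs(r,\Lambda)$. When $\Lambda$ is trivial, its points are the {\it bundles without theta divisor}: those $E$ with $H^0(E\otimes L)\ne 0$ for every line bundle $L$ of degree $g-1$.

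The problem of describing the base scheme has been open since Raynaud \cite{Ra} found the first such bundles in 1982. We show that its local structure is as complicated as that of any scheme of finite type over $\ZZ$. Two pointed complex schemes have the same {\it singularity type} if their complete local rings become isomorphic after finitely many power series variables are adjoined to each. A type is {\it defined over $\ZZ$} if it occurs on $X_\CC$ for a scheme $X$ of finite type over $\ZZ$. In Vakil's terminology \cite{Va}, the following theorem says that the base schemes satisfy Murphy's law.

\begin{thm}\label{murphy}
Let $n\ge 1$ and $a$ be coprime integers. If $n=1$, assume that $g\ge 5$. Given a singularity type defined over $\ZZ$, there is an $h_0$ such that for all $h\ge h_0$ and all $\Lambda\in\Pic^{ha}(C)$, the scheme $\Bs(hn,\Lambda)$ has this singularity type at some stable bundle.
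\end{thm}

The curve and the slope $a/n$ are fixed here, and only the rank varies. Stable bundles are smooth points of the moduli space, so the singularities are not inherited from it. Applied to $\CC[x]/(x^j)$ and $\CC[x,y]/(x^2,xy)$, the theorem shows that for any $m$ and all large $h$ the base scheme has irreducible components of each of the multiplicities $1,\dots,m$, and has an embedded component.

Beauville \cite[\S 3]{Be} asked for further base points and for information on the size of the base locus. New examples and lower bounds for the dimension were given by Popa \cite{Po}, Schneider \cite{Sc} and Arcara \cite{Ar}, and for arbitrary slope by Casalaina-Martin, Gwena and Teixidor i Bigas \cite{CGT}. Hein \cite{He} characterized the bundles without theta divisor by the existence of a nonzero map from one of Raynaud's bundles. These results concern the underlying set. The scheme structure was determined by Pauly \cite{Pa} for $g=2$, $r=4$ and trivial determinant, where the base scheme consists of sixteen reduced points. We know of no earlier description of the scheme structure in large rank.

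Theorem \ref{murphy} comes from a comparison of the base scheme with a Hilbert scheme. Let $M$ be the moduli space of stable bundles of rank $n$ and degree $a+n(g-1)$. It is a smooth projective variety of dimension $n^2(g-1)+1$, isomorphic to the Jacobian when $n=1$.

\begin{thm}\label{comparison}
Let $n\ge1$ and $a$ be coprime. Let $Z\subset M$ be a closed subscheme of codimension at least $3$, with no isolated or embedded components of dimension $0$. For all large $h$ and all $\Lambda\in\Pic^{ha}(C)$, there is a stable bundle at which $\Bs(hn,\Lambda)$ has the singularity type of $\Hilb(M)$ at $Z$.
\end{thm}

We apply this to surfaces $Z$, which requires $\dim M\ge 5$. Thus the case of integral slope in genus $2$, $3$ and $4$ is not settled here. We also do not treat the higher powers of $\theta$, and we do not estimate $h_0$.

\bigskip
\leftline{\bf Notation and Conventions.}
\begin{enumerate}
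\item[] $\omega$ is the canonical bundle of $C$, and $J=\Pic^0(C)$.
\item[] $\mu(X)=\deg X/\rk X$, \quad $\lambda=a/n$, \quad $\nu=\lambda+g-1$.
\item[] $\hom=\dim\Hom$, \quad $\ext^1=\dim\Ext^1$, \quad $\chi=\hom-\ext^1$. For bundles on $C$,
$$\chi(X,Y)=\rk X\,\rk Y\,\bigl(\mu(Y)-\mu(X)-(g-1)\bigr).$$
\item[] $F$ denotes a point of $M$. It has slope $\nu$, and $\chi(X,F)=a\rk X-n\deg X$.
\item[] $\cF$ is a universal bundle on $C\times M$, and $\cO(1)$ is an ample line bundle on $M$. Pullbacks along projections are usually omitted.
\item[] $A$ is an Artin local $\CC$-algebra with maximal ideal $\m$ and residue field $\CC$, and $V_A=V\times\Spec A$.
\item[] A {\it general} bundle is one in a suitable dense open subset of the smooth irreducible stack of bundles of given rank and degree. It is stable.
\end{enumerate}

\section{The base scheme}\label{base}

We first express the equations of the base scheme in terms of a pair of adjoint functors. Let $S$ be a scheme of finite type over $\CC$, with projections
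$$p:C\times S\times M\to C\times S,\qquad q:C\times S\times M\to S\times M.$$
For a vector bundle $\cE$ on $C\times S$ and a coherent sheaf $\cA$ on $S\times M$, put
$$\Psi(\cE)=R^1q_*(\cE\otimes\omega\otimes\cF^\vee),\qquad
\Phi(\cA)=p_*(\cF\otimes q^*\cA).$$
The functor $\Psi$ is right exact and commutes with base change. By Serre duality the fiber of $\Psi(\cE)$ at $(s,F)$ is $\Hom(\cE_s,F)^\vee$.

Locally on $S\times M$, the complex $Rq_*(\cE\otimes\omega\otimes\cF^\vee)$ is represented by a map of vector bundles $K^0\to K^1$, whose cokernel is $\Psi(\cE)$. By relative duality the transposed map represents $Rq_*(\cE^\vee\otimes\cF)$. Tensoring the transposed map with $\cA$ and taking its kernel gives
$$\mathcal{H}om(\Psi(\cE),\cA)=q_*(\cE^\vee\otimes\cF\otimes q^*\cA).$$
Hence there is an adjunction, compatible with pullback in $S$:
\begin{equation}\label{adj}
\Hom(\Psi(\cE),\cA)=\Hom(\cE,\Phi(\cA)).
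\end{equation}

Suppose that the bundles $\cE_s$ have slope $\lambda$. Then $K^0$ and $K^1$ have equal rank, and the determinant of $K^0\to K^1$ generates the zeroth Fitting ideal of $\Psi(\cE)$. Its restriction to $S\times\{F\}$ is the usual theta function $\vartheta_F$, which vanishes where $H^0(\cE_s\otimes\omega\otimes F^\vee)\ne0$.

Let $U^s$ be the moduli space of stable bundles of rank $hn$ and degree $ha$, and let $B\subset U^s$ be the common zero scheme of the $\vartheta_F$ for $F\in M$. Since $M$ is reduced, a family $\cE$ of stable bundles defines a morphism $S\to B$ if and only if the zeroth Fitting ideal of $\Psi(\cE)$ is zero. We then say that $\cE$ {\it lies in} $B$.

\begin{prop}\label{transfer}
Let $hn\ge2$ and $\Lambda\in\Pic^{ha}(C)$. Every singularity type that occurs on $B$ occurs on $\Bs(hn,\Lambda)$ at a stable bundle.
\end{prop}

\begin{proof}
We use the strange duality theorem, conjectured in this generality by Donagi and Tu \cite{DT} and proved by Marian and Oprea \cite[Theorem 4]{MO}. At level one it says that the theta function on $SU(hn,\Lambda)\times M$ induces an isomorphism from $H^0(SU(hn,\Lambda),\theta)^\vee$ onto the space of sections of a line bundle on $M$. For $n=1$ this is the theorem of Beauville, Narasimhan and Ramanan \cite{BNR}. Injectivity means that the $\vartheta_F$ span $H^0(SU(hn,\Lambda),\theta)$. So on the stable locus $SU^s$, the base scheme is the scheme-theoretic intersection $B\cap SU^s$.

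Now consider the \'etale covering (see \cite[\S 2]{DT})
$$\tau:SU^s\times J\to U^s,\qquad (E,\eta)\mapsto E\otimes\eta .$$
A family $\eta$ of line bundles of degree $0$ over $S$ defines an automorphism $(s,F)\mapsto(s,F\otimes\eta_s)$ of $S\times M$. It pulls $\Psi(\cE\otimes\eta)$ back to $\Psi(\cE)$, up to a line bundle. So $B$ is a $J$-invariant subscheme, and $\tau^{-1}(B)=(B\cap SU^s)\times J$. Since $\tau$ is surjective and $J$ is smooth, the proposition follows.
\end{proof}

\section{Transforms of ideal sheaves}\label{transforms}

In this section and the next we use Lange's bound \cite{La}. If $X$ is a general bundle of rank $R$, then every subsheaf $X'$ and every quotient bundle $X''$ of rank $k$, with $0<k<R$, satisfy
\begin{equation}\label{lange}
\mu(X')\le\mu(X)-\Bigl(1-\frac kR\Bigr)(g-1),\qquad
\mu(X'')\ge\mu(X)+\Bigl(1-\frac kR\Bigr)(g-1).
\end{equation}

Fix $Z$ as in Theorem \ref{comparison}, with ideal sheaf $I_Z$. For large $b$ we have
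\begin{equation}\label{serre}
H^i(M,\cF_x\otimes\cA(b))=0\qquad(i>0,\ \ x\in C,\ \ \cA=I_Z,\ \cO_M,\ \cO_Z).
\end{equation}
We therefore get an exact sequence of vector bundles on $C$,
$$0\to P\to W\to Q\to 0,\qquad
P=\Phi(I_Z(b)),\quad W=\Phi(\cO(b)),\quad Q=\Phi(\cO_Z(b)).$$
When $n=1$ and $\cO(1)$ is the principal polarization, $W$ is one of Raynaud's bundles, up to duality and twisting. Part (i) below says that $P$ determines $I_Z$. It is related to Hein's criterion \cite{He}, and is analogous to the recovery of a sheaf from its Kronecker module by \'Alvarez-C\'onsul and King \cite{ACK}.

\begin{prop}\label{PWQ}
For large $b$ the following hold.
\begin{enumerate}
\item[\rm(i)] The adjunction map $\Psi(P)\to I_Z(b)$ is an isomorphism.
\item[\rm(ii)] Every nonzero quotient bundle of $P$ has slope $>\lambda$.
\item[\rm(iii)] Every nonzero subsheaf of $W$ has slope $\le\nu$, and every nonzero subsheaf of $Q$ has slope $<\nu$.
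\end{enumerate}
\end{prop}

\begin{proof}
(i) Choose a presentation $\cO(-c')^{\oplus k'}\to\cO(-c)^{\oplus k}\to I_Z\to0$. For large $b$, its twist by $\cO(b)$ stays exact under $\Phi$, and hence under $\Psi\Phi$. So it is enough to show that $\Psi(W)\to\cO(b)$ is an isomorphism for all large $b$.

On $C\times M\times M$ let $\cG=\cF_1\otimes\omega\otimes\cF_2^\vee$, where subscripts indicate the copy of $M$. Let $\cR^0$ and $\cR^1$ be the direct images of $\cG$ on $M\times M$. We push $\cG\otimes\cO_1(b)$ forward to the second copy of $M$, once through $C\times M$ and once through $M\times M$. By (\ref{serre}) and relative Serre vanishing for $\cR^0$ and $\cR^1$, the two Leray spectral sequences give
$$\Psi(W)\simeq {\rm pr}_{2*}\bigl(\cR^1\otimes\cO_1(b)\bigr)\qquad\text{for large } b.$$
The sheaf $\cR^1$ commutes with base change, and its fiber at $(F',F)$ is $\Hom(F',F)^\vee$. Thus it is supported on the diagonal, and its restriction to $M\times\{F\}$ is a cyclic module supported at $F$. A nonzero tangent vector to $M$ at $F$ is a nonsplit extension $\tilde F$ of $F$ by itself. The restriction of our module to this tangent vector is $\Hom_C(\tilde F,F)^\vee$, which has dimension one. The module therefore has length one, and every fiber of $\Psi(W)$ has dimension one.

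For large $b$ the bundle $\cF_x(b)$ is globally generated, so the evaluation map $W\to F$ is nonzero for every $F$. This says that $\Psi(W)\to\cO(b)$ is surjective. A surjection from a locally cyclic sheaf onto a line bundle is an isomorphism.

(ii) Let $G$ be a general bundle of rank $3n$ and slope $\nu+1/(3n)$. By (\ref{lange}), its nonzero subsheaves of rank at most $n$ have slope at most $\nu+\frac1{3n}-\frac23<\nu$. So $\Hom(F,G)=0$ for all $F\in M$. By duality, $Rq_*(\cF\otimes G^\vee\otimes\omega)$ is a vector bundle $V$ in degree $0$. For large $b$,
$$\Hom(P,G)^\vee=H^1(C,P\otimes G^\vee\otimes\omega)=H^1(M,V\otimes I_Z(b))=0.$$
A nonzero bundle $Y$ of slope $\le\lambda$ has $\chi(Y,G)>0$, so it cannot be a quotient of $P$.

(iii) It suffices to consider stable subsheaves $X$. If $\mu(X)>\nu$, then $\Psi(X)=0$, and by (\ref{adj}) there is no nonzero map from $X$ to $W$ or $Q$. If $\mu(X)=\nu$, then $\Psi(X)$ is supported on at most one point. Our hypothesis on $Z$ then gives $\Hom(X,Q)=\Hom(\Psi(X),\cO_Z(b))=0$.
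\end{proof}

We fix such a $b$ from now on. Let $\cL$ be a deformation of $\cO(b)$ over $A$, and let $\cZ\subset M_A$ be a flat deformation of $Z$. By (\ref{serre}) and base change, $\Phi(\cL)$ is a deformation of $W$, and $\Phi(I_\cZ\otimes\cL)$ is a subbundle of it lifting $P$. The converse also holds.

\begin{prop}\label{subbundles}
Every subbundle $\cP\subset\Phi(\cL)$ lifting $P$ is equal to $\Phi(I_\cZ\otimes\cL)$ for some flat deformation $\cZ\subset M_A$ of $Z$.
\end{prop}

\begin{proof}
The inclusion of $\cP$ is adjoint to a map $u:\Psi(\cP)\to\cL$. By Proposition \ref{PWQ}(i), its reduction modulo $\m$ is the inclusion $I_Z(b)\to\cO(b)$. Since $\cL$ is flat over $A$, the local criterion for flatness \cite[Theorem 22.5]{Mat} shows that $u$ is injective with flat cokernel. So its image is $I_\cZ\otimes\cL$ for a flat deformation $\cZ$. By adjunction $\cP\subset\Phi(I_\cZ\otimes\cL)$, and equality follows from Nakayama's lemma.
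\end{proof}

\section{Stable base points}\label{stable}

The bundle $P$ has a nonzero map to every $F\in M$, but its slope is greater than $\lambda$. We correct the slope by an extension. Extensions of known examples have been used to produce base points before; see \cite{Sc,Ar}. Here we need additional properties, which will let us control all the deformations.

\begin{prop}\label{existence}
For all large $h$ there is an exact sequence of vector bundles
$$0\to T\to E\to P\to 0$$
such that
\begin{enumerate}
\item[\rm(i)] $E$ is stable of rank $hn$ and degree $ha$;
\item[\rm(ii)] $\Hom(T,Q)=0$;
\item[\rm(iii)] $\hom(E,F)=1$ for all $F$ outside a closed subset of codimension at least $2$ in $M$.
\end{enumerate}
\end{prop}

We begin with bundles $T$ for which $\chi(T,F)=1$. They exist in every rank $R$ with $aR\equiv1\pmod n$, and have slope $\lambda-1/(nR)$.

\begin{lem}\label{blocks}
Let $T$ be a general bundle of large rank $R$ with $\chi(T,F)=1$. Then
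\begin{enumerate}
\item[\rm(a)] $\Hom(T,Q)=0$;
\item[\rm(b)] for every $F\in M$, every nonzero map $T\to F$ is generically surjective;
\item[\rm(c)] $\hom(T,F)=1$ for all $F$ outside a closed subset of codimension at least $2$ in $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $Q'$ be a Harder--Narasimhan factor of $Q$. By Faltings' theorem \cite{Fa}, the semistability of $Q'$ implies that there is a nonzero bundle $G$ with $\Hom(G,Q')=\Ext^1(G,Q')=0$. By Proposition \ref{PWQ}(iii),
$$\mu(G)=\mu(Q')-(g-1)<\lambda.$$
Write $R=k\rk G+c$ with $1\le c\le\rk G$. Then $\deg T-k\deg G$ tends to infinity with $R$. So for large $R$ there are line bundles $L_1,\dots,L_c$, each of degree greater than $\mu(Q')$, such that $G^{\oplus k}\oplus L_1\oplus\dots\oplus L_c$ has the rank and degree of $T$. This bundle has no nonzero map to $Q'$. By semicontinuity, neither has a general $T$.

(b) Suppose the image $Y$ of a nonzero map has rank less than $n$. The stability of $F$ gives $\mu(Y)\le\nu-1/n^2$. On the other hand, (\ref{lange}) gives
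$$\mu(Y)\ge\nu-\frac1{nR}-\frac{n(g-1)}R.$$
These inequalities are incompatible for large $R$.

(c) Let $S$ be a dense open subset of the moduli space of such bundles $T$ on which (b) holds. Fix $F$ and $j\ge2$, and let $T$ be a smooth point of the reduced stratum in $S$ where $\hom(T,F)=j$. Along this stratum all maps $T\to F$ deform. Its tangent space is therefore annihilated by all the composites
$$\psi\phi\in\Hom(T,T\otimes\omega)=\Ext^1(T,T)^\vee,\qquad
\phi\in\Hom(T,F),\quad\psi\in\Hom(F,T\otimes\omega).$$
Since $\hom(F,T\otimes\omega)=j-1$, we may fix $\psi\ne0$. By (b), the map $\phi\mapsto\psi\phi$ is injective, so the stratum has codimension at least $2$ in $S$. It follows that the locus $\hom(T,F)\ge2$ has codimension at least $2$ in $S\times M$. Its fiber over a general $T$ then has codimension at least $2$ in $M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{existence}]
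Put $\rho=\rk P$ and $t=-\chi(P,F)$. By Proposition \ref{PWQ}(ii), $t>0$. Choose stable bundles $T_1,\dots,T_t$ as in Lemma \ref{blocks}, and let $T^0=T_1\oplus\dots\oplus T_t$. An extension $E$ of $P$ by $T^0$ has $\chi(E,F)=0$, so it has slope $\lambda$. By varying the ranks of the $T_i$ we can give $E$ the rank $hn$ for any large $h$.

Such an extension has a class $\xi=(\xi_1,\dots,\xi_t)$, with $\xi_i\in\Ext^1(P,T_i)$. Let $F$ lie outside $Z$ and outside the exceptional sets of Lemma \ref{blocks}(c). Then $\hom(P,F)=1$ by Proposition \ref{PWQ}(i), and so $\ext^1(P,F)=t+1$. There is an exact sequence
$$0\to\Hom(P,F)\to\Hom(E,F)\to\Hom(T^0,F)\xrightarrow{\ \delta\ }\Ext^1(P,F).$$
If $\phi_i$ spans $\Hom(T_i,F)$, then $\delta(\phi_i)=\phi_{i*}\xi_i$. Each map $\phi_{i*}:\Ext^1(P,T_i)\to\Ext^1(P,F)$ is onto, because $\phi_i$ is generically surjective. Thus $\xi\mapsto\delta$ is a linear surjection onto the space of $(t+1)\times t$ matrices. The non-injective matrices have codimension $2$. Counting the pairs $(\xi,F)$, we find that (iii) holds for general $\xi$.

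We now deform $T^0$. We have $\Hom(T^0,Q)=0$. Also $\Hom(P,T^0)=0$, by Proposition \ref{PWQ}(ii). Let $S$ be a smooth irreducible variety carrying a family of bundles $T$ that contains $T^0$ and has everywhere surjective Kodaira--Spencer map. Shrink $S$ so that both vanishings hold on all of it. The spaces $\Ext^1(P,T)$ then form a vector bundle $S'\to S$, whose total space parametrizes a family of extensions $E$. Condition (iii) is open on $S'$, since $M$ is projective. So at a general point of $S'$ conditions (ii) and (iii) hold, and $T$ is a general bundle, of rank $R=hn-\rho$ and slope $\lambda-t/(nR)$.

It remains to prove stability. Suppose the general $E$ in this family is not stable. Then there is an exact sequence of nonzero bundles
$$0\to X\to E\to Y\to0,\qquad Y\text{ stable},\quad\mu(Y)\le\lambda\le\mu(X).$$
Some irreducible family of such quotients dominates $S'$. By generic smoothness, we may choose the sequence so that it deforms along every tangent vector to $S'$. This means that the Kodaira--Spencer image of $S'$ lies in the kernel of $\Ext^1(E,E)\to\Ext^1(X,Y)$.

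The Kodaira--Spencer image contains the image of $\Ext^1(E,T)$. Indeed, along a first-order deformation coming from $\Ext^1(E,T)$, the map $E\to P$ extends to a map onto the trivial deformation of $P$, and its kernel is a deformation of $T$. So $\Ext^1(E,T)\to\Ext^1(X,Y)$ is zero.

Let $Y'$ be the image of $T$ in $Y$. The map $\Ext^1(E,T)\to\Ext^1(X,Y')$ is onto, since $C$ is a curve. Hence $\Ext^1(X,Y')\to\Ext^1(X,Y)$ is zero, and $\Ext^1(X,Y)$ embeds in $\Ext^1(X,Y/Y')$. As $Y/Y'$ is a quotient of $P$,
\begin{equation}\label{count}
(g-1)\rk X\rk Y\le-\chi(X,Y)\le\ext^1(X,Y/Y')\le\ext^1(X,P)=\hom(P,X\otimes\omega).
\end{equation}
Nonzero subsheaves of $T$ and of $P$ have slope $\le\nu$, so the same is true for $X$. If $D$ is an effective divisor of degree $3g-3$, the nonzero subsheaves of $X\otimes\omega(-D)$ therefore have slope $\le\lambda$. By Proposition \ref{PWQ}(ii), $\Hom(P,X\otimes\omega(-D))=0$. So the right-hand side of (\ref{count}) is at most $(3g-3)\rho\rk X$, and
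$$\rk Y\le3\rho.$$
By (\ref{lange}), a nonzero quotient bundle of $T$ of rank at most $3\rho$ has slope at least
$$\lambda-\frac t{nR}+\Bigl(1-\frac{3\rho}R\Bigr)(g-1),$$
which exceeds $\lambda$ for large $h$. Since $Y$ is stable of slope $\le\lambda$, this forces $Y'=0$. But then $Y$ is a quotient of $P$, contrary to Proposition \ref{PWQ}(ii).
\end{proof}

\section{Proof of Theorem 2}\label{proof2}

Let $E$ be as in Proposition \ref{existence}. The sheaf $\Psi(E)$ maps onto $\Psi(P)=I_Z(b)$, so $E\in B$. By Proposition \ref{transfer}, it is enough to construct a formally smooth morphism from the completion of $B$ at $E$ to the completion of $\Hilb(M)$ at $Z$.

Since $E$ is stable, the $A$-points of the first completion are the deformations $\cE$ of $E$ over $A$ that lie in $B$. Write $\phi_0$ for the composite $E\to P\subset W$. Its kernel is $T$ and its cokernel is $Q$. Let $j:M\setminus Z\to M$ be the inclusion. The {\it torsion} of a sheaf on $M_A$ will mean the subsheaf of sections that vanish at the generic point.

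The argument rests on two lemmas.

\begin{lem}\label{lift}
If a deformation $\cE$ of $E$ over $A$ lies in $B$, then there are a deformation $\cL$ of $\cO(b)$ and a map $\phi:\cE\to\Phi(\cL)$ lifting $\phi_0$.
\end{lem}

\begin{lem}\label{rank}
Let $\cE$ and $\cW$ be deformations of $E$ and $W$ over $A$, and let $\phi:\cE\to\cW$ lift $\phi_0$. Then the image of $\phi$ is a subbundle of $\cW$ lifting $P$.
\end{lem}

We first deduce the theorem from them. Let $\cE$ lie in $B$. The two lemmas and Proposition \ref{subbundles} give deformations $\cL$, $\cZ$, $\cT$ of $\cO(b)$, $Z$, $T$, and an exact sequence
\begin{equation}\label{structure}
0\to\cT\to\cE\to\Phi(I_\cZ\otimes\cL)\to0
\end{equation}
lifting the one that defines $E$.

Conversely, suppose a deformation $\cE$ fits into such a sequence. The adjoint map
$$u:\Psi(\cE)\to I_\cZ\otimes\cL$$
is surjective by Nakayama's lemma. By Proposition \ref{existence}(iii), the stalk of $\Psi(\cE)$ at the generic point is cyclic, so $u$ is an isomorphism there. The zeroth Fitting ideal of $\Psi(\cE)$ thus vanishes at the generic point. Since $M_A$ has no other associated point, this ideal is zero, and $\cE$ lies in $B$.

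Moreover, $u$ identifies $I_\cZ\otimes\cL$ with the quotient of $\Psi(\cE)$ by its torsion. Since $Z$ has codimension at least $2$, the inclusion of $I_\cZ\otimes\cL$ in $\cL$ is the natural map to $j_*j^*(I_\cZ\otimes\cL)$. Hence $\cZ$ is determined by $\cE$. The sequence (\ref{structure}) is compatible with base change in $A$, so $\cE\mapsto\cZ$ is a morphism of functors.

To see that it is formally smooth, let $A'\to A$ be a surjection of Artin local algebras. Let $\cE$ be as in (\ref{structure}), and let $\cZ'$ be a flat lifting of $\cZ$ to $A'$. The Picard scheme of $M$ is smooth, so $\cL$ lifts to a line bundle $\cL'$. Then $\cP'=\Phi(I_{\cZ'}\otimes\cL')$ lifts $\cP=\Phi(I_\cZ\otimes\cL)$. Because $C$ is a curve, $\cT$ lifts to a bundle $\cT'$, and
$$H^1(C_{A'},\cP'^\vee\otimes\cT')\to H^1(C_A,\cP^\vee\otimes\cT)$$
is onto. So (\ref{structure}) lifts to an extension $\cE'$ of $\cP'$ by $\cT'$. By the two preceding paragraphs, $\cE'$ lies in $B$ and is sent to $\cZ'$.

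Thus $\widehat\cO_{B,E}$ is a power series ring over $\widehat\cO_{\Hilb(M),Z}$, as required. We turn to the lemmas.

\begin{proof}[Proof of Lemma \ref{lift}]
We claim that $\Psi(\cE)$ modulo torsion is a line bundle on $(M\setminus Z)_A$. Let $\Gamma$ be the local ring of $M$ at a closed point outside $Z$, and let $\Gamma_A=\Gamma\otimes A$. The stalk of $\Psi(\cE)$ there is the cokernel of an $s\times s$ matrix over $\Gamma_A$ with determinant zero. The stalk of $\Psi(E)$ maps onto that of $I_Z(b)$, which is free of rank one. After a change of basis the matrix therefore has the form
$$\begin{pmatrix}\alpha\\ N\end{pmatrix},$$
where the row $\alpha$ vanishes modulo $\m$, and $N$ has size $(s-1)\times s$.

The stalk of $\Psi(E)$ is now $\Gamma\oplus\coker\bar N$, where $\bar N$ is the reduction of $N$. By Proposition \ref{existence}(iii), the maximal minors of $\bar N$ generate either the unit ideal or an ideal of height at least $2$ in the regular ring $\Gamma$. Consider the complex of row vectors
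$$0\to\Gamma_A^{s-1}\xrightarrow{\ c\,\mapsto\, cN\ }\Gamma_A^{s}
\xrightarrow{\ \beta\,\mapsto\,\det\binom{\beta}{N}\ }\Gamma_A .$$
Its reduction modulo $\m$ is exact, by the Hilbert--Burch theorem \cite[Theorem 20.15]{Ei}. Its terms are flat over $A$, so by induction on the length of $A$ the complex itself is exact.

Since $\det\binom{\alpha}{N}=0$, we get $\alpha=cN$ for some $c$. A row operation then replaces $\alpha$ by zero, and the stalk of $\Psi(\cE)$ is $\Gamma_A\oplus\coker N$. The second summand vanishes at the generic point. This proves the claim.

The reduction of this line bundle is an invertible quotient of $j^*\Psi(E)$. Since $\Psi(E)$ has generic rank one, the only such quotient is $j^*\cO(b)$. Now on a complex variety $V$, the exponential map identifies the deformations of a line bundle over $A$ with $H^1(V,\cO_V)\otimes\m$. Because $Z$ has codimension at least $3$,
$$H^1(M,\cO)=H^1(M\setminus Z,\cO).$$
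So our line bundle is $j^*\cL$ for a deformation $\cL$ of $\cO(b)$. We obtain a map $\Psi(\cE)\to j_*j^*\cL=\cL$ lifting $\Psi(E)\to\cO(b)$. Its adjoint is the desired $\phi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rank}]
The map $\phi_0$ has constant rank $\rk P$. So locally on $C$ there are bases in which
$$\phi=\begin{pmatrix}1&0\\0&\beta\end{pmatrix},$$
where the identity block has size $\rk P$ and $\beta$ vanishes modulo $\m$. The lemma asserts that $\beta=0$.

We use induction on the length of $A$. Let $I\subset\m$ be a nonzero ideal with $\m I=0$. By induction $\beta$ vanishes modulo $I$. Apply the snake lemma to the map induced by $\phi$ between the sequences
$$0\to E\otimes I\to\cE\to\cE/I\cE\to0,\qquad
0\to W\otimes I\to\cW\to\cW/I\cW\to0.$$
The connecting map goes from the kernel of $\phi$ modulo $I$, which is a deformation of $T$, to $Q\otimes I$. Since $\m I=0$, it factors through a homomorphism $T\to Q\otimes I$ on $C$. In the local bases above, this homomorphism is $\beta$. It is zero by Proposition \ref{existence}(ii).
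\end{proof}

This proves Theorem \ref{comparison}.

\section{Proof of Theorem 1}\label{proof1}

Under the hypotheses of Theorem \ref{murphy}, the dimension $n^2(g-1)+1$ of $M$ is at least $5$. A smooth surface in $M$ then satisfies the conditions of Theorem \ref{comparison}. So it suffices to prove the following statement, in which $M$ may be any smooth projective variety.

\begin{prop}\label{hilbert}
If $\dim M\ge5$, every singularity type defined over $\ZZ$ occurs on $\Hilb(M)$ at a smooth surface.
\end{prop}

By Vakil's theorem \cite[Theorem 1.1, M2a]{Va}, every such type is that of the versal deformation space of a smooth projective surface $\Sigma$ with very ample canonical bundle. We will cut $M\times\Sigma$ down to a surface that embeds in $M$. Manetti \cite{Man} studied the deformations of similar complete intersections, in the product of an abelian variety and a projective space.

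For a morphism $f:Y\to M$ from a smooth projective variety, let $\Def(f)$ be the functor of deformations of $Y$ and $f$, with $M$ fixed. This functor and the others below have hulls, and a smooth morphism between two of them makes one hull a power series ring over the other \cite{Schl}. The next lemma is a variant of Horikawa's costability theorem \cite{Ho}.

\begin{lem}\label{cut}
Suppose that $\dim Y\ge3$ and that $H=\omega_Y\otimes f^*L$ is ample for some line bundle $L$ on $M$. Let $D\in|H^c|$ be smooth, with $c$ large. Then $\Def(f)$ and $\Def(f|_D)$ have the same singularity type, and $\omega_D\otimes f^*L$ is ample.
\end{lem}

\begin{proof}
The last assertion holds because $\omega_D\otimes f^*L=H^{c+1}|_D$. By Serre duality and Serre vanishing, for large $c$ we have
$$H^1(Y,\cO(D))=0,\qquad H^2(Y,T_Y(-D))=0,\qquad H^1(Y,f^*T_M(-D))=0.$$
Let $\Def(D,f)$ be the functor of deformations $\cD\subset\cY\to M$ of $D\subset Y\to M$. We show that its forgetful maps to $\Def(f)$ and $\Def(f|_D)$ are both smooth. Take such a deformation over $A$, and a surjection $A'\to A$ with kernel of length one.

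Suppose $\cY\to M$ has been lifted to $\cY'\to M$ over $A'$. The line bundle $(\omega_{\cY/A}\otimes L)^c$ extends to $\cY'$. It differs from $\cO(\cD)$ by a deformation of the trivial bundle, that is, by the exponential of a class in $H^1(\cY,\m\cO_\cY)$. By Deligne's theorem \cite[Th\'eor\`eme 5.5]{De}, the cohomology modules of the structure sheaf in a smooth projective family of characteristic zero are free and commute with base change. So this class extends to $\cY'$, and hence so does $\cO(\cD)$. The equation of $\cD$ extends because $H^1(Y,\cO(D))=0$. Thus the first forgetful map is smooth.

Suppose instead that $\cD\to M$ has been lifted to $\cD'\to M$. Liftings $\cY'$ of $\cY$, together with an embedding of $\cD'$ extending that of $\cD$, exist locally and are locally isomorphic. Their sheaf of automorphisms is $T_Y(-D)$. Since $H^2(Y,T_Y(-D))=0$, such a $\cY'$ exists globally. We now have a morphism to $M$ from the closed subscheme $\cY\cup\cD'$ of $\cY'$, whose ideal has square zero and is isomorphic to $\cO_Y(-D)$. The obstruction to extending this morphism to $\cY'$ lies in $H^1(Y,f^*T_M(-D))=0$. Thus the second forgetful map is smooth.
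\end{proof}

\begin{proof}[Proof of Proposition \ref{hilbert}]
Put $m=\dim M$ and $Y_0=M\times\Sigma$, and let $f_0:Y_0\to M$ be the projection. Since $f_0$ is smooth, $\Def(f_0)$ has tangent space $H^1(Y_0,T_\Sigma)$ and obstructions in $H^2(Y_0,T_\Sigma)$. We have $H^0(\Sigma,T_\Sigma)=0$. By the K\"unneth formula, the natural map $\Def(\Sigma)\to\Def(f_0)$ is therefore bijective on tangent spaces and injective on obstruction spaces. Hence it is smooth, and $\Def(f_0)$ has the prescribed singularity type.

With $L=\omega_M^{-1}(1)$, the bundle $\omega_{Y_0}\otimes f_0^*L$ is ample. Applying Lemma \ref{cut} $m$ times, each time to a general member of a very ample system, we obtain smooth varieties
$$Y_0\supset Y_1\supset\dots\supset Y_m .$$
The last of these is a surface, and $\Def(f_0|_{Y_m})$ has the prescribed type.

The subschemes of length two in the fibers of $f_0$ form a family of dimension $m+4$. Each of them imposes two independent conditions on a very ample system. So those contained in $Y_i$ form a family of dimension at most $m+4-2i$. For $i=m\ge5$ this family is empty, and so $f_0$ embeds $Y_m$ in $M$. Finally, the deformation functor of a closed embedding, with fixed target, is the local Hilbert functor of its image.
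\end{proof}

Theorem \ref{murphy} now follows from Proposition \ref{hilbert} and Theorem \ref{comparison}.

\end{document}
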